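# Horocycle dynamics on Jacobian bundles over eigenform loci and other invariant submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the ergodic horocycle-invariant measures on the bundle of Jacobians $H^1(M;\mathbb R/\mathbb Z)$ over the eigenform loci in $\mathcal H(1,1)$. The classification of Bainbridge, Smillie and Weiss is the case of the zero section. More generally, over any affine invariant submanifold of any stratum, we show that every ergodic horocycle-invariant lift of the affine measure is a translate of an $\mathrm{SL}_2(\mathbb R)$-invariant measure. The latter is algebraic when the Forni subspace is trivial. We also show that, unlike the eigenform loci themselves, their Jacobian bundles contain orbits that are not generic for any ergodic measure.

## 1. Introduction

The group $G=\mathrm{SL}_2(\mathbb R)$ acts on strata of translation surfaces. A guiding problem is to decide how far the horocycle flow $U=\{u_s\}$ resembles a unipotent flow on a homogeneous space. For the eigenform loci $\mathcal E_D(1,1)$ in genus two, Bainbridge, Smillie and Weiss [BSW, Theorem 1.1], completing work of Calta and Wortman [CW], listed all ergodic $U$-invariant probability measures. There are seven types:

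- measures on periodic orbits (1) and on two-dimensional minimal tori (2);
- measures obtained from closed $G$-orbits by joining two tori along a slit (3), by splitting a double zero (4), by applying real Rel (5), or by slitting a torus twice (6);
- the flat measure (7).

We extend their theorem to a larger space. Let $J$ be the flat bundle whose fibre over $(M,\omega)$ is $H^1(M;\mathbb R/\mathbb Z)$, the torus underlying the Jacobian. Its points are surfaces carrying a flat unitary line bundle, and its torsion points encode cyclic covers. The group $G$ acts on $J$ by parallel transport.

In genus one $J$ is the space of affine lattices, and Ratner's theorem applies. In higher genus the action on the fibres is the Kontsevich–Zorich cocycle. Its norms fluctuate [AF], so nearby horocycles do not separate polynomially, even over a closed $G$-orbit.

### 1.1. The horocycle flow on Jacobian bundles

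Let $\mathcal N$ be an affine invariant submanifold of area-one surfaces, with affine probability measure $m$. A *lift* is a probability measure on $J$ projecting to $m$. Translation by $c\,\mathrm{Im}\,\omega$, for $c\in\mathbb R$, commutes with $U$. It plays the role in the fibres that real Rel plays in the base.

For a relative homology class $\delta$ with holonomy $(x,y)$, put $\zeta_\delta=x\,\mathrm{Im}\,\omega-y\,\mathrm{Re}\,\omega$. This class is constant along $G$-orbits. We call a lift *algebraic* if it is the image of
$$\int_{\mathcal N'}\mathrm{Haar}\big(\theta(M)+S\big)\,dm(M),$$
where $\mathcal N'$ is a finite connected cover of $\mathcal N$, $S$ is a flat bundle of subtori over $\mathcal N'$, and $\theta$ is a section of $J/S$ of the local form $\theta_0+\zeta_\delta$. Here $\theta_0$ is a constant torsion point. The class $\delta$ is zero unless $\mathcal N$ is arithmetic of rank one, in which case it is rational.

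**Theorem 1.1.** *Let $\mu$ be an ergodic $U$-invariant probability measure on the Jacobian bundle over $\mathcal E_D(1,1)$, whose projection has type $(j)$. Then one of the following holds, for some $c,T\in\mathbb R$.*

1. *$j=7$ and $\mu=\mu_1+c\,\mathrm{Im}\,\omega$, where $\mu_1$ is an algebraic lift of the flat measure.*
2. *$j=5$ and $\mu=\mathrm{Rel}_T(\mu_1+c\,\mathrm{Im}\,\omega)$, where $\mu_1$ is an algebraic lift over a closed $G$-orbit in $\mathcal E_D(1,1)$.*
3. *$j=4$ and $\mu$ is obtained from $\mu_1+c\,\mathrm{Im}\,\omega$, where $\mu_1$ is an algebraic lift over a closed $G$-orbit in $\mathcal H(2)$, by passing to the threefold cover of framed surfaces and splitting the zero by the amount $T$.*
4. *$j\in\{1,2,3,6\}$ and $\mu$ is the image, under a Borel $U$-equivariant map, of a homogeneous measure for a unipotent flow on a homogeneous space.*

*If $D$ is not a square, then in cases 1–3 the fibres of $\mu_1$ are either Haar measure or the uniform measure on the monodromy orbit of a torsion point.*

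We use the classification of [BSW] for the base. The new content is the following theorem, which has no restriction on genus, rank or Rel dimension.

**Theorem 1.2.** *Let $\mathcal N$ be any affine invariant submanifold, and let $\mu$ be an ergodic $U$-invariant lift. Then $\mu=\mu_1+c\,\mathrm{Im}\,\omega$, where $c\in\mathbb R$ and $\mu_1$ is $G$-invariant. If the Forni subspace of $\mathcal N$ is trivial, the measures $\mu_1$ that occur are exactly the algebraic lifts.*

For example, over a stratum component of genus at least two, every ergodic lift is fibrewise Haar or a translate of a torsion measure. When the Forni subspace is nontrivial, we describe $\mu_1$ only over a compact extension (Theorem 5.2).

Every orbit in $\mathcal E_D(1,1)$ is generic for an ergodic measure [BSW, Theorem 1.2]. This statement does not extend to $J$.

**Theorem 1.3.** *For almost every $M\in\mathcal E_D(1,1)$ and almost every $w$ in the second Oseledets line at $M$, the $U$-orbit of $(M,w)\in J$ is not generic for any ergodic measure.*

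In the base, Chaika, Weiss and Ygouf [CWY] classified the measures without horizontal saddle connections in rank one and Rel dimension one. Solan [So] has announced a solution of Forni's conjecture in general strata. Theorem 1.2 can be combined with any such classification. The bundle $J$ appears in Forni's work on twisted cocycles [Fo2]. Lifts to *projective* bundles were studied in [BEW, CK]. For random walks on tori, the analogous rigidity is due to Bourgain, Furman, Lindenstrauss and Mozes [BFLM] and to Benoist and Quint [BQ]. Non-generic points in $\mathcal H(1,1)$ were found in [CSW].

Our drift argument follows Ratner [Ra] and uses leafwise measures as in [BQ]. To control the fluctuations we condition on an infinite-measure frame extension, work at most scales, and finish with a covering argument. This scheme is described, for strata, in [So], and it is related to the conditioning on the norm cocycle in [BQ]. We use no result of [So].

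### 1.2. Guide to the paper

In §2 we collect facts on the Hodge bundle. In §3 we bound the mass of invariant measures near the zero section. In §4 we obtain additional invariance, and in §5 we reduce to $G$-equivariant sections. These are determined in §6. Theorems 1.1 and 1.3 are proved in §7.

## 2. The Hodge bundle

### 2.1. Expansion

Let $g_t=\mathrm{diag}(e^{t/2},e^{-t/2})$, $A=\{g_t\}$ and $P=AU$. We pass to a finite cover to remove orbifold points. Let $V=H^1(M;\mathbb R)$, with its lattice $V_{\mathbb Z}$, Hodge norm and intersection form $\Omega$. We use the following results.

(a) [Fo1] We have $\|gv\|\le\|g\|\|v\|$. The Lyapunov exponents of $g_t$ on the $\Omega$-complement of the tautological plane $V_1=\langle \mathrm{Re}\,\omega,\mathrm{Im}\,\omega\rangle$ lie in $(-\frac12,\frac12)$.

(b) [EM, Appendix A], [Fi] There is a continuous $G$-invariant splitting $V=F\oplus V_1\oplus\dots\oplus V_r$. The action on the Forni subspace $F$ is isometric. Each $V_j$ is symplectic, has no proper measurable invariant subbundle, and has top exponent $\lambda_j>0$.

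(c) [BEW, Theorem 1.3] Every $P$-invariant lift of $m$ to $\mathbb P(V_j)$ is carried by the top Oseledets bundle $E_j$.

(d) (Mautner phenomenon) A $U$-fixed or $A$-fixed vector in a unitary representation of $G$ is $G$-fixed.

The bundle $E_j$ is $P$-invariant, since it is determined by backward growth. The spectrum of any $G$-invariant subbundle is symmetric, since $g_t$ is conjugate to $g_{-t}$.

**Lemma 2.1** (compare [CE]). *The functions*
$$\phi_t(x)=\inf_{0\ne v\in V_j(x)}\frac1t\int_0^1\log\frac{\|g_tu_\sigma v\|}{\|v\|}\,d\sigma$$
*converge to $\lambda_j$ in $L^1(m)$. In particular, for a.e. $x$, no nonzero $v\in V_j(x)$ has the property that $u_\sigma v$ has forward exponent less than $\lambda_j$ for a.e. $\sigma\in[0,1]$.*

*Proof.* Operator norms give an upper bound for $\phi_t$ that converges to $\lambda_j$ in $L^1$. It therefore suffices to show $\int\phi_t\,dm\to\lambda_j$. Choose minimizers $v_t(x)$ measurably, and average the measures $g_\tau u_\sigma[v_t]$ over $\tau\in[0,t]$, $\sigma\in[0,1]$ and $x$. Any limit is a $P$-invariant lift to $\mathbb P(V_j)$. Its integral of $\log(\|g_1v\|/\|v\|)$ is the corresponding limit of $\int\phi_t\,dm$, and equals $\lambda_j$ by (c). ∎

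**Lemma 2.2.** *A $U$-invariant lift of $m$ to $V_1$ is carried by $\mathbb R\,\mathrm{Im}\,\omega$. For $j\ge2$ there is no $U$-invariant lift to $V_j\smallsetminus\{0\}$.*

*Proof.* The first assertion is Poincaré recurrence. Suppose $\nu$ is a lift as in the second, and let $W(x)$ be the span of the support of $\nu_x$. For small $a>0$ the set
$$\Big\{\ell\in W(x)^*:\int\min(1,|\ell|)\,d\nu_x<a\Big\}$$
is a bounded neighbourhood of $0$, for a.e. $x$ by ergodicity. The inverse of its second moment is a nonzero, positive semidefinite, $U$-equivariant section of $\mathrm{Sym}^2V_j$.

The $U$-equivariant sections form a finite-dimensional space, on which $A$ acts preserving the semidefinite cone. So there is a nonzero semidefinite $Q$ in it with $g_tQ(x)=e^{2\lambda t}Q(g_tx)$. Apply (c) to the projectivized Gaussian with covariance $Q$. This shows that the range of $Q$ lies in $E_j$, and recurrence gives $\lambda=\lambda_j$.

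The tensor $g^{-1}Q(gx)$ depends only on $x$ and the bottom row $\xi$ of $g$. Call it $Q_\xi(x)$; it is homogeneous of degree $4\lambda_j$ in $\xi$. Pair tensors using $\Omega\otimes\Omega$. The function $\langle Q_{e_1},Q_{e_2}\rangle$ is $A$-invariant, hence a constant $h$. By equivariance and symmetry of the pairing,
$$\langle Q_\xi(x),Q_\eta(x)\rangle=h\,|\xi\wedge\eta|^{4\lambda_j}\quad\text{for a.e. }x,\xi,\eta .$$
The left side is a kernel of finite rank. Since $0<4\lambda_j<2$, the function $|s|^{4\lambda_j}$ is not smooth, so its translates span an infinite-dimensional space. Hence $h=0$. The ranges of the $Q_\xi$ then essentially span a nonzero isotropic invariant subbundle of $V_j$, contradicting (b). ∎

### 2.2. Admissible bundles

We will argue by induction on quotients. An *admissible bundle* is a measurable $G$-equivariant bundle $V$, with an invariant lattice $V_{\mathbb Z}$, over an ergodic measure-preserving $G$-extension $(X,m)$ of $\mathcal N$, such that
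$$V=F\oplus V',\qquad V'=\bigoplus_j V_j .$$
Here $F$ is a trivial bundle with trivial cocycle. Each $V_j$ is an irreducible invariant subbundle of the pullback of a non-Forni summand in (b), and at most one is tautological. We use the orthogonal sum of the norms and write $w=w_F+w'$ and $J=V/V_{\mathbb Z}$. Lemmas 2.1 and 2.2 apply to these $V_j$.

Quotients by invariant rational subbundles are admissible, by complete reducibility. Pullbacks to ergodic principal extensions with compact group $K$ are admissible too. Indeed, the $K$-translates of an irreducible subbundle of $V_j$ span a subbundle that descends to $X$, so they span $V_j$.

For the same reason, the Hodge bundle becomes admissible over an ergodic component of the orthonormal frame bundle of $F$. Every finite extension is dominated by a principal one, and we pass to the latter without comment. Ergodic $U$-invariant lifts can be lifted to all these extensions.

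Let $\mathfrak B$ be the space spanned by the constant sections of $F$ and, if there is a tautological summand, by $\mathrm{Im}\,\omega$. Let $B\subset V$ be the subbundle of their values. Translations by $\mathfrak B$ commute with $U$. For lifts $\mu,\mu'$, let $\mu'\ominus\mu$ be the lift whose fibre over $x$ is the law of $p'-p$, for independent $p\sim\mu_x$ and $p'\sim\mu'_x$.

**Lemma 2.3.** (i) *A $U$-invariant probability measure over $m$ on a $G$-extension of $X$ with countable fibres is $G$-invariant. If it is ergodic, it defines a finite extension.*

(ii) *If $\nu$ is a $U$-invariant lift with $\nu(B+V_{\mathbb Z})=0$, then $\nu$-a.e. point has no representative $w\in V$ with $\sup_{t\ge0}\|g_{-t}w\|<\infty$.*

*Proof.* For (i), apply (d) to the square root of the density with respect to $m$ times counting measure.

For (ii), the vectors with bounded backward orbit form a $U$-invariant subbundle $Y\supset F$. The span of $Y\cap V_{\mathbb Z}$ is $G$-invariant by (i). It has no negative exponent, so it lies in $F$. Thus $w'$ is a well-defined equivariant function on the image of $Y$ in $J$, and Lemma 2.2 applies. ∎

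## 3. Nonconcentration near the zero section

By Lemma 2.1 we can fix $L\ge1$ such that
$$\int_X\inf_{0\neq v\in V'(x)}\int_0^1\log\frac{\|g_Lu_\sigma v\|}{\|v\|}\,d\sigma\,dm>0 .$$
The logarithms are uniformly bounded. So for small $\alpha>0$ the function
$$\psi(x)=\sup_{0\ne v\in V'(x)}\int_0^1\Big(\frac{\|g_Lu_\sigma v\|}{\|v\|}\Big)^{-\alpha}d\sigma$$
satisfies $\int\log\psi\,dm=-3\beta<0$.

Consider the random walk with independent steps $g_Lu_\sigma$, where $\sigma$ is uniform in $[0,1]$. Write $\theta_k\in J$ for its position and $x_k\in X$ for the base point. A product of $n$ steps is $g_{nL}u_\sigma$ with $0\le\sigma\le2$. The base walk with initial law $m$ is stationary and ergodic, and we extend it to negative times.

Fix $R\ge1$. Let $\mathbb B_\rho=\{w:\|w_F\|\le R,\ \|w'\|\le\rho\}$, and let $N_\rho$ be its image in $J$. Let $z(x)$ be the largest number of representatives in $\mathbb B_{2e^L}$ of a point of $J_x$. Let $\mathcal G_n$ be the event that
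$$\prod_{i=n-k}^{n-1}\psi(x_i)\le C_0e^{-2\beta k},\qquad z(x_{n-k})\le C_0e^{\beta k}\tag{3.1}$$
for $1\le k\le n$.

Given $\varepsilon>0$, the ergodic theorem provides $C_0$ such that the stationary walk satisfies (3.1) for *all* $k\ge1$ with probability at least $1-\varepsilon$. For the second inequality, note that the logarithm of the length of the shortest lattice vector has bounded increments, and is therefore $o(k)$.

Let $\mathcal S_n$ be the event that some representative of $\theta_0$ stays in $\mathbb B_1$ at all times $0,\dots,n$. Let $d(\theta)$ be the minimum of $1$ and of $\|w'\|$ over representatives $w$ of $\theta$ with $\|w_F\|\le R$.

**Lemma 3.1.** *There is $C=C(C_0)$ such that, for a.e. base point, every starting point $\theta_0$ above it, and every $\rho\le1$,*
$$\mathbb P(\mathcal G_n,\ \theta_n\in N_\rho)\le C\rho^\alpha+\mathbb P(\mathcal G_n\cap\mathcal S_n),\qquad \mathbb P(\mathcal G_n\cap\mathcal S_n)\le Ce^{-\beta n}d(\theta_0)^{-\alpha}.$$

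*Proof.* Follow a representative of $\theta_n$ in $\mathbb B_\rho$ backwards. Outside $\mathcal S_n$ it first leaves $\mathbb B_1$ at some time $n-k$. At that time it lies in $\mathbb B_{2e^L}$ and has $\|w'\|>1$.

From time $n-k$ on, $\|w'\|^{-\alpha}$ divided by the product of the $\psi(x_i)$ is a supermartingale. So a given such representative reaches $\mathbb B_\rho$, with $\mathcal G_n$ holding, with conditional probability at most $C_0e^{-2\beta k}\rho^\alpha$. On $\mathcal G_n$ there are at most $C_0e^{\beta k}$ such representatives. Summing over $k$ gives the first inequality. The same estimate from time $0$ gives the second. ∎

**Corollary 3.2.** (i) *If the law $\nu$ of $\theta_0$ is a lift with $\nu(F+V_{\mathbb Z})=0$, then $\lim_{\rho\to0}\limsup_n\mathbb P(\theta_n\in N_\rho)=0$.*

(ii) *For each $\varepsilon>0$ there are $C$ and $X_\varepsilon\subset X$, with $m(X_\varepsilon)\ge1-2\varepsilon$, such that*
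$$\int_{X_\varepsilon}\nu_x(N_\rho)\,dm\le C\rho^\alpha\qquad(\rho\le1)$$
*for every $U$-invariant lift $\nu$ with $\nu(B+V_{\mathbb Z})=0$.*

*Proof.* Part (i) follows from Lemma 3.1 by dominated convergence.

For (ii), start the walk with law $g_{-nL}\nu$. Then $\theta_n$ has law $\nu$ and is independent of the steps. On $\mathcal S_n$ it has a representative $w$ with $\|g_{-kL}w\|\le3(R+1)$ for $0\le k\le n$. Hence $\mathbb P(\mathcal S_n)\to0$ by Lemma 2.3(ii). Take for $X_\varepsilon$ the set of $x$ such that the walk run backwards from $x$ satisfies (3.1) for all $k$ with probability at least $1/2$. ∎

## 4. Transverse divergence

**Proposition 4.1.** *Let $\mu$ be an ergodic $U$-invariant lift to an admissible bundle, and suppose that $\nu=\mu\ominus\mu$ satisfies $\nu(B+V_{\mathbb Z})=0$. Then over some finite extension, $\mu$ has an ergodic lift whose fibres are invariant under a $G$-invariant bundle of nontrivial subtori.*

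### 4.1. Conditioning on the cocycle

Let $E=\bigoplus E_j$. In measurable orthonormal frames, $P$ acts on $E$ by a cocycle $C(g,x)$ with values in $H=\prod\mathrm{GL}(E_j)$. Fix a compact neighbourhood $\mathcal O$ of the identity in $H$. Make three independent random choices:

- a point $p\sim\mu$, with base point $x$;
- an element $h\in\mathcal O$, according to Haar measure;
- a dyadic grid on $\mathbb R$, whose cell of length $2^n$ containing $0$ is $I_n=2^n[-\sigma_n,1-\sigma_n)$. Here $\sigma_0$ is uniform in $[0,1)$, and $\sigma_{n+1}$ is $\sigma_n/2$ or $(\sigma_n+1)/2$ with equal probability.

Put $t_n=n\log2$, $\gamma_n=g_{t_n}u_{\sigma_n}$ and $x_n=\gamma_n^{-1}x$. Then $(x_n,\sigma_n)$ has law $m\times\mathrm{Leb}$. For $s\in I_n$ we have $u_sx=g_{t_n}u_\sigma x_n$, where $\sigma=\sigma_n+2^{-n}s$.

Let $R_n=\{s\in I_n:C(u_s,x)h\in\mathcal O\}$. The flow that sends $(p,h)$ to $(u_sp,C(u_s,x)h)$ and shifts the grid preserves the product of $\mu$, Haar measure on $H$ and the law of the grid. Therefore averaging over $R_n$ is the conditional expectation with respect to a decreasing sequence of $\sigma$-algebras $\mathcal F_n$. Let $P_n$ be the conditional law of $\sigma_n$ given $\mathcal F_n$. It is normalized Lebesgue measure on $R_n$, read in the parameter $\sigma$.

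**Lemma 4.2.** *For every measurable $\Sigma\subset X\times[0,1]$, the Cesàro means of $\mathbb E\,\big|P_n(\Sigma_{x_n})-|\Sigma_{x_n}|\big|$ tend to $0$.*

*Proof.* Let $D_n=2^{-n}|R_n|\le1$. Condition on $x_n$, and put $c(\sigma)=C(g_{t_n}u_\sigma,x_n)$ and $h'=c(\sigma_n)^{-1}h$. The pair $(\sigma_n,h')$ has density $1_{\mathcal O}(c(\sigma)h')/|\mathcal O|$, and $D_n=|\{\sigma:c(\sigma)h'\in\mathcal O\}|$. So for $\mathcal C\subset H$,
$$\mathbb P\big(D_n\le\tau,\ c(\sigma_n)\in\mathcal C\big)\le\tau\,|\mathcal C^{-1}\mathcal O|/|\mathcal O| .$$
All exponents on $E_j$ equal $\lambda_j$. Hence, with probability tending to one, $c(\sigma_n)$ lies in a set with $|\mathcal C^{-1}\mathcal O|=e^{o(n)}$. It always lies in one with $|\mathcal C^{-1}\mathcal O|=e^{O(n)}$. It follows that $\mathbb E\log(1/D_n)=o(n)$.

For fixed $k$, the quantity $\mathbb E[\log(D_{n-k}/D_n)\mid\mathcal F_n]$ is the relative entropy of $P_n$ with respect to Lebesgue measure on the partition into $2^k$ dyadic intervals. Telescoping and Pinsker's inequality prove the lemma when the sections of $\Sigma$ are unions of such intervals. The general case follows by approximation, since $\mathbb E\,P_n(\Sigma_{x_n})=(m\times\mathrm{Leb})(\Sigma)$. ∎

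### 4.2. Good scales

Let $\pi(x):V\to E$ be the projection along $F$ and the lower Oseledets spaces. Put $\pi_s(x)=u_{-s}\pi(u_sx)u_s$, and let $\mathcal A(x)\subset\mathrm{Hom}(V_x,E_x)$ be the essential span of these maps for $s\in\mathbb R$. The bundle $\mathcal A$ is $P$-invariant.

Since $P$ acts transitively on intervals, the dimension of the span over an interval has a distribution independent of the interval. So every interval spans $\mathcal A$. By Lemma 2.1, no nonzero vector of $V_j$ is killed by all of $\mathcal A$.

Choose a basis of $\mathcal A(y)$ in the essential range of $\sigma\mapsto\pi_\sigma(y)$, $\sigma\in[0,1]$, and take preimages of small balls around its elements. This gives finitely many sets $\Sigma_l(y)\subset[0,1]$ and a number $\kappa(y)>0$, measurable in $y$, such that:

- $|\Sigma_l(y)|\ge\kappa(y)$, and $\|\pi_\sigma(y)\|\le1/\kappa(y)$ on $\Sigma_l(y)$;
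- for each linear map $\Phi$ from $\mathcal A(y)$ to a normed space there is $l$ with $\|\Phi(\pi_\sigma(y))\|\ge\kappa(y)\|\Phi\|$ for all $\sigma\in\Sigma_l(y)$;
- for each $v\in V_j(y)$ there is $a\in\mathcal A(y)$ with $\|a\|\le1$ and $\|av\|\ge\kappa(y)\|v\|$.

For $w\in V_x$ define
$$M_n(w)=\sup\{\|\gamma_na\gamma_n^{-1}w\|:a\in\mathcal A(x_n),\ \|a\|\le1\}.$$
The elements $\gamma_{n+1}^{-1}\gamma_n$ are bounded, so $M_{n+1}\le R_0M_n$ for an absolute constant $R_0>1$. If $s\in I_n$ corresponds to $\sigma$, then $\pi_s(x)=\gamma_n\pi_\sigma(x_n)\gamma_n^{-1}$ and
$$u_sw=u_s\pi_s(x)w+g_{t_n}\big(1-\pi(u_\sigma x_n)\big)u_\sigma\gamma_n^{-1}w.\tag{4.1}$$

Fix $\varepsilon>0$ such that $2\varepsilon$ is less than each $\lambda_j$ and less than the gap below $\lambda_j$ in the spectrum of $V_j$. Given $\kappa_0>0$, call $n$ *good* if:

1. $\kappa(x_n)\ge\kappa_0$;
2. $\gamma_n$ expands every vector of $E_j(x_n)$ by at least $e^{(\lambda_j-\varepsilon)t_n}$, for all $j$;
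3. for each $l$, $P_n$ gives mass at least $\kappa_0/2$ to the set of $\sigma\in\Sigma_l(x_n)$ for which $g_{t_n}(1-\pi(u_\sigma x_n))u_\sigma$ has norm at most $e^{(\lambda_j-2\varepsilon)t_n}$ on every $V_j$.

Goodness depends only on $x$, $h$ and the grid. By Oseledets' theorem and Lemma 4.2, the Cesàro means of $\mathbb P(n\text{ is not good})$ have limsup at most $m(\kappa<\kappa_0)$. Conditions 1 and 2 imply
$$\|(\gamma_n^{-1}w)_j\|\le\kappa_0^{-1}e^{-(\lambda_j-\varepsilon)t_n}M_n(w).\tag{4.2}$$

### 4.3. Proof of Proposition 4.1

Let $\mu^E_p$ be the leafwise measures of $\mu$ for translations along $E$ (see [EL]). Using the frames, view them as Radon measures on a fixed vector space, up to scalars. On a conull set, $\mu^E_{p+e}$ is the translate of $\mu^E_p$ by $-e$. Also $\mu^E_{u_sp}=C(u_s,x)\mu^E_p$ for a.e. $(s,p)$.

Let $\Lambda(p)$ be the closed group of translations preserving $\mu_p^E$ up to a scalar. Its dimension is a.e. constant. We claim that it is positive. Suppose instead that $\Lambda(p)$ is a.e. discrete.

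*Step 1: constants.* For $\eta,r\in(0,1]$ put
$$B_n(r)=\{w\in V_x:\|w\|\le r,\ M_k(w)\le\eta\text{ for all }k\le n\}.$$
These are symmetric convex bodies, with $R_0^{-1}B_n(r)\subset B_{n+1}(r)\subset B_n(r)$. So there is a constant $D>1$ such that any set whose differences lie in $B_n(r)$ splits into $D$ parts whose differences lie in $B_{n+1}(r)$.

Under conditions 1 and 2, (4.2) shows that $\gamma_n^{-1}B_n(1)\subset\mathbb B_\rho$ with $\rho=O(e^{-t_n\min\lambda_j/2})$. Apply Corollary 3.2(ii) to $g_{-t_n}\nu$ and use Markov's inequality. We obtain $c_0>0$, independent of $\eta$ and of small $\kappa_0$, such that for each large $N$, with probability at least $0.9$,
$$\nu_x(B_N(1)+V_{\mathbb Z})\le e^{-c_0N}.\tag{4.3}$$
Fix $\kappa_0$ so small that for each large $N$, with probability at least $0.9$,
$$\#\{n<N:n\text{ is not good}\}\le\frac{c_0N}{2\log D}.\tag{4.4}$$

Trivialize $J$ by measurable bases of $V_{\mathbb Z}$. By Lusin's theorem, choose a compact set $K$ inside the conull sets above, on which the norm, the frames and $\mu_p^E$ are continuous. We may require that $\Lambda(p)$ has no nonzero element of norm at most some $\eta_0>0$, for $p\in K$.

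Call $p$ *stable* if $p\in K$ and $\mathbb P(p\notin K\mid\mathcal F_n)\le\kappa_0/10$ for all $n$. By Doob's inequality we can take $K$ so large that $p$ is stable with probability at least $0.9$. Choose $\eta$ so that $\eta\kappa_0^{-1}\|c\|<\eta_0$ for all $c\in\mathcal O\mathcal O^{-1}$.

We can now fix $x$, $h$ and a grid for which the stable points have positive $\mu_x$-measure, and (4.3) and (4.4) hold together for infinitely many $N$.

*Step 2: pairs of points.* We show that for all $r$ and $n_0$ there are a good $n\ge n_0$ and stable points $p$ and $p'=p+w$ with $w\in B_n(r)\smallsetminus B_{n+1}(r)$.

Otherwise, take a small set $Z$ of stable points with $\mu_x(Z)>0$ and with differences in $B_0(r)$. Subdivide it successively for $n=0,\dots,N-1$. No subdivision is needed at a good $n\ge n_0$. We end with at most $D^{n_0}e^{c_0N/2}$ parts, each with differences in $B_N(r)$. By Cauchy–Schwarz,
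$$\nu_x(B_N(r)+V_{\mathbb Z})\ge\mu_x(Z)^2D^{-n_0}e^{-c_0N/2},$$
contradicting (4.3) for large $N$.

*Step 3: the limit.* For such a pair, $\eta/R_0\le M_n(w)\le\eta$. Choose $l$ for the map $\Phi(a)=\gamma_na\gamma_n^{-1}w$. By condition 3 and stability, there is $s\in R_n$ whose parameter $\sigma$ lies in the set of condition 3, with $u_sp,u_sp'\in K$. Then
$$\kappa_0\eta/R_0\le\|\pi_s(x)w\|\le\eta/\kappa_0,\qquad C(u_s,x)\in\mathcal O\mathcal O^{-1}.$$
By (4.2), the last term in (4.1) has norm at most $r+O(e^{-\varepsilon t_n})$.

Let $r\to0$ and $n_0\to\infty$, and pass to a subsequence. Then $u_sp\to q$ and $u_sp'\to q+e$, where both limits lie in $K$, $e\in E$ and $0<\|e\|<\eta_0$. The measures $\mu^E_p$ and $\mu^E_{p'}$ have a common limit, and $C(u_s,x)$ converges. So $\mu_q^E=\mu^E_{q+e}$, that is, $e\in\Lambda(q)$. This contradiction proves the claim.

*Step 4: subtori.* The identity component $\Lambda(p)^\circ$, and the character by which it scales $\mu^E_p$, are constant along $E$-leaves. Condition $\mu_x$ on these data. The resulting probability measures on $J_x$ are scaled by that character under $\Lambda(p)^\circ$, so the character is trivial. They are therefore invariant under the closure $S(p)$ of $\Lambda(p)^\circ$ in $J_x$.

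There are countably many subtori. By Lemma 2.3(i), the law of $(x,S(p))$ defines a finite $G$-extension of $X$. The map $p\mapsto(p,S(p))$ gives the required lift. ∎

## 5. Reduction to equivariant sections

**Lemma 5.1.** *Let $\mu,\mu'$ be ergodic $U$-invariant lifts.*

(i) *For a.e. pair $(p,p')$ in their relative product with $p'-p\in B+V_{\mathbb Z}$, the difference $p'-p$ is the value of some $b\in\mathfrak B$ with $\mu'=\mu+b$.*

(ii) *Suppose $\mu_x$ is uniform on $q$ points. If the fibres of ergodic lifts $\mu^{(k)}$ converge in probability to those of $\mu$, then $\mu^{(k)}\in\mu+\mathfrak B$ for large $k$.*

*Proof.* The class of $b$, modulo the sections in $\mathfrak B$ with values in $V_{\mathbb Z}$, is a $U$-invariant function of the pair. Almost every ergodic component of the relative product has marginals $\mu$ and $\mu'$. This gives (i).

In (ii) we have $\liminf_k(\mu^{(k)}\ominus\mu)(N_\rho)\ge1/q$ for every $\rho$. By Corollary 3.2(ii), $\mu^{(k)}\ominus\mu$ charges $B+V_{\mathbb Z}$ for large $k$. Now apply (i). ∎

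**Theorem 5.2.** *Let $\mu$ be an ergodic $U$-invariant lift to an admissible bundle. After passing to a finite extension, there are a $G$-invariant bundle of subtori $S$, a $G$-equivariant family of finite sets $\Theta(x)\subset J_x/S_x$, and $c\in\mathbb R$, such that $\mu_x$ is the average of the Haar measures on the cosets in $\Theta(x)+c\,\mathrm{Im}\,\omega$. If there is no tautological summand, the last term is omitted.*

*Proof.* We use induction on $\dim V$. If the fibres are invariant under nontrivial subtori over some finite extension, we pass to the quotient.

So we may assume that $\mu\ominus\mu$ charges $B+V_{\mathbb Z}$, by Proposition 4.1. We may also assume that the translation stabilizer of $\mu_x$ is finite, since its identity component is $G$-invariant by Lemma 2.3(i). By Lemma 5.1(i), $(\mu\ominus\mu)_x$ charges this stabilizer. Thus $\mu_x$ has atoms, and by ergodicity it is uniform on $q$ points.

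*The geodesic flow.* The Lie group $A\ltimes\mathfrak B$ acts on lifts, continuously for convergence in probability of the fibres. By Lemma 5.1(ii), the stabilizer of $\mu$ projects onto $A$. It therefore contains a one-parameter subgroup projecting onto $A$. The group $A$ scales $\mathrm{Im}\,\omega$ by a nontrivial character. So after translating $\mu$ by a multiple of $\mathrm{Im}\,\omega$, we have
$$g_t\mu=\mu+tf\qquad\text{for some constant section }f\text{ of }F .$$
We show that this translated measure is $G$-invariant.

*The opposite horocycle flow.* Let $v_\tau=\left(\begin{smallmatrix}1&0\\ \tau&1\end{smallmatrix}\right)$ and $\nu=v_1\mu\ominus\mu$. From
$$u_\sigma v_1=v_{1/(1+\sigma)}\begin{pmatrix}1+\sigma&\sigma\\0&(1+\sigma)^{-1}\end{pmatrix}$$
we get
$$g_tu_\sigma\nu=(v_\tau\mu\ominus\mu)+2\log(1+\sigma)f,\qquad\tau=e^{-t}/(1+\sigma).$$
Start the walk of §3 with law $\nu$, and take $R=3\|f\|+1$. Since $\tau\to0$, we obtain $\liminf_n\mathbb P(\theta_n\in N_\rho)\ge1/q$ for every $\rho$. By Corollary 3.2(i), $\nu$ charges $F+V_{\mathbb Z}$. Hence so does $g\mu\ominus g'\mu$ whenever $g'^{-1}g$ lies in the open set $Pv_1P$.

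Let $\mathcal C(x)$ be the set of cosets of $F$ in $J_x$ that meet the support of $(g\mu)_x$ for a positive-measure set of $g$. It is countable and $G$-equivariant. By the last paragraph and Fubini's theorem, some $g'\mu$ charges the union $\mathcal C$ of these cosets. Invariance of $\mathcal C$ and ergodicity give $\mu(\mathcal C)=1$.

Counting measure on the cosets and Haar measure on each coset define a $G$-invariant $\sigma$-finite measure on $\mathcal C$. For $\varphi\in C_c(F)$, the convolution $\mu*\varphi$ has a bounded, integrable, $U$-invariant density with respect to it. By (d) this density is $G$-invariant. Letting $\varphi$ approach a point mass shows that $\mu$ is $G$-invariant. ∎

Projecting back to $\mathcal N$ proves the first assertion of Theorem 1.2.

## 6. Equivariant sections are algebraic

Assume now that the Forni subspace is trivial, so that the extension in Theorem 5.2 is finite. We use the Hopf argument in the following form.

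**Lemma 6.1.** *A measurable $G$-equivariant section of a covering space of $\mathcal N$ with countable fibres agrees a.e. with a continuous one.*

*Proof.* The section is locally constant on a compact set of measure greater than $1/2$. Two typical points of a stable or unstable leaf return to this set simultaneously at arbitrarily large times, so their values correspond under transport along the leaf. These foliations are linear in period coordinates, and together with $A$ they give a local product structure for $m$. ∎

Apply this to the finite set of subtori $S$ occurring over each point. After replacing $\mathcal N$ by a finite cover, $S$ is flat. It remains to determine a $G$-equivariant family of $q$-point sets $\Theta(x)\subset J/S$.

From now on $V$ denotes $H^1/\mathrm{Lie}(S)$, identified with the $\Omega$-complement of $\mathrm{Lie}(S)$. Let $T\subset H^1(M,\Sigma;\mathbb R)$ be the real tangent space of $\mathcal N$, and let $p$ be the projection to absolute cohomology.

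The tautological plane is not isomorphic to any other summand, so it is contained in $V$ or orthogonal to it. By flatness the same holds for $p(T)$, which the nearby tautological planes span. In the orthogonal case, all terms involving $\omega$ or $p(T)$ below are omitted. Let $V_0$ be the non-tautological part of $V$.

### 6.1. Higher rank

Let $E^+\subset V$ be the sum of the Oseledets spaces with positive exponent. For $\xi\in\mathbb R^2\smallsetminus\{0\}$ put $E_\xi(x)=g^{-1}E^+(gx)$, where $g\xi$ is horizontal. Then
$$E_\xi=\mathbb R(\xi\wedge\omega)\oplus E^0_\xi,\qquad \xi\wedge\omega=\xi_1\mathrm{Im}\,\omega-\xi_2\mathrm{Re}\,\omega,\qquad E^0_\xi\subset V_0 .$$
For independent $\xi,\eta$ we have $E_\xi\cap E_\eta=0$ a.e., since these are the unstable and stable spaces of a conjugate of $A$.

**Lemma 6.2.** *Consider a sequence of random pairs $(x,x')$, both with laws at most a fixed multiple of $m$, joined by segments in strong unstable leaves whose lengths tend to $0$. Then with probability tending to one, each $\theta\in\Theta(x)$ satisfies $\theta+w\in\Theta(x')$ for some $w\in E^+(x)$, and $w\to0$ in probability.*

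*Proof.* By Lusin's theorem there is $w$, tending to $0$ in probability, with $\theta+w\in\Theta(x')$. We must show that $w\in E^+$.

Apply the same backward random walk to $x,x',\theta,w$ and the segment. Denote the results after $k$ steps by $x_k,x'_k,\theta_k,w_k$. By (a), the segment shrinks exponentially in the norm of [AGY]. One step of the walk changes that norm by a bounded factor.

Take a compact set $K$ of measure close to one on which $\Theta$ is continuous. Call $k$ *regular* for $x$ if, for every $n$, a fresh forward walk of $n$ steps from $x_{k+n}$ satisfies $\mathcal G_n$ and ends in $K$ with probability at least $7/8$. For the stationary walk, consider the event that it lies in $K$ at a given time and satisfies (3.1) for all earlier times. Doob's inequality for the conditional probabilities of this event given the remote past, and the ergodic theorem, show that regular $k$ have density greater than $3/4$, provided $m(K)$ and $C_0$ are large. The same holds for $x'$.

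Fix a small $c>0$. For every large $N$ there is $k\in[(1-2c)N,(1-c)N]$ that is regular for both points. Run a fresh walk of $n=N-k$ steps from $x_N$ and $x'_N$. With probability at least $3/4$ it satisfies $\mathcal G_n$ and both end points lie in $K$. Since $c$ is small, the segment joining them has length $o(1)$.

So for any fixed $\rho$ and large $N$ there is $\theta'\in\Theta(x'_N)$ such that the walk started at $\theta'-\theta_N$ satisfies $\mathcal G_n$ and ends in $N_\rho$ with probability at least $3/(4q)$. For small $\rho$, Lemma 3.1 gives
$$d(\theta'-\theta_N)\le e^{-c'N}$$
for a constant $c'>0$ and all $N\ge N_0$.

The preimage of $\Theta(x'_N)$ in $V$ is $e^{-o(N)}$-separated in the norm at $x_N$. Indeed, the separation changes by a bounded factor at each step, and it is bounded below at the simultaneous returns to $K$, whose gaps are $o(N)$. After enlarging $N_0$, it follows that for $N\ge N_0$,
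$$\|w_N\|\le e^{-c'N}\quad\Longrightarrow\quad\|w_{N+1}\|\le e^{-c'(N+1)} .$$

The thresholds $N_0$ are tight along the sequence of pairs, because the laws of $x$ and $x'$ are at most a fixed multiple of $m$. Since $w\to0$, the induction starts with probability tending to one. Then $w$ decays exponentially backwards, so $w\in E^+$. ∎

**Lemma 6.3.** *For a.e. $x$ and every $\bar e\in V_0(x)$ there is $k$ with the following property. Suppose $C\in\mathbb R$, and $Y(a,u)\in E^0_u(x)$ is given whenever $a,a+u\in\mathbb Z^2\cap[-k,k]^2$, with $Y(a,0)=0$. If*
$$Y(a,u)+Y(a+u,v)-Y(a,u+v)=C\,(u\wedge v)\,\bar e\tag{6.1}$$
*whenever the terms are defined, then $C\bar e=0$ and $Y=0$.*

*Proof.* We first show that a linear map $f:\mathbb R^2\to V_0(x)$ with $f(\xi)\in E^0_\xi(x)$ for all rational $\xi$ is zero. Such maps form a bundle invariant under $\mathrm{SL}_2(\mathbb Q)$, acting by $(gf)(\xi)=gf(g^{-1}\xi)$. If it is nonzero, its top exponent for $\mathrm{diag}(2,\frac12)$ is nonnegative, since this matrix is conjugate to its inverse.

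Evaluation at $e_1$ is injective on this bundle: if $f(e_1)=0$, then $f(e_2)=f(e_1+e_2)$ lies in two transverse spaces. Since $g_t(f(e_1))=e^{t/2}(g_tf)(e_1)$, the bundle $V_0$ would have an exponent at least $\frac12$. This contradicts (a).

By transversality, a solution of (6.1) is determined by $C$ and $Y(0,e_1)$. The solution spaces therefore stabilize as $k$ grows, and it suffices to treat solutions on all of $\mathbb Z^2$. Put $\beta(a;u,v)=Y(a+u,v)-Y(a,v)\in E^0_v$. Then (6.1) gives
$$\beta(a;u,v)-\beta(a;v,u)=2C(u\wedge v)\bar e,$$
$$\beta(a;u,v)+\beta(a+v;u,v')=\beta(a;u,v+v').$$
By the first identity and transversality, $\beta(a;u,v)$ is independent of $a$ when $u$ and $v$ are independent. The second identity extends this to all $v$, and shows that $\beta$ is additive in $v$. By the first part of the proof, $\beta=0$. So $C\bar e=0$, and $Y(a,v)$ is independent of $a$ and additive in $v$. Hence $Y=0$. ∎

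**Proposition 6.4.** *If $\mathcal N$ has rank at least two, then $\Theta$ is a.e. locally constant.*

*Proof.* Let $T^0(x)=\{e\in T:p(e)\perp V_1(x)\}$. In a small flat chart, choose a smooth section $e(x)$ of $T^0$ with $\bar e=p(e)\ne0$. For $a\in\mathbb Z^2$ put $x_a=x+r\,a\otimes e(x)$.

These surfaces have area one. The segment from $x_a$ to $x_{a+u}$ becomes a strong unstable segment when $u$ is rotated to the horizontal, because $\Omega(\bar e,u\wedge\omega_a)=0$, where
$$u\wedge\omega_a=u\wedge\omega+r(u\wedge a)\bar e .$$

Fix $k$ and $\theta\in\Theta(x)$, and let $r\to0$. For $a\in[-k,k]^2$, let $f(a)$ be the small vector with $\theta+f(a)\in\Theta(x_a)$. By Lemma 6.2, with probability tending to one,
$$f(a+u)-f(a)=c(a,u)\big(u\wedge\omega+r(u\wedge a)\bar e\big)+y(a,u),\qquad y(a,u)\in E^0_u(x_a).$$
Moreover $E_u^0(x_a)\to E^0_u(x)$ in probability, hence a.e. along a subsequence of any sequence $r\to0$.

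Consider a typical $x$ for which $k$ is as in Lemma 6.3, and suppose $f\ne0$ for infinitely many $r$ in the subsequence. Let $\epsilon_r>0$ be the maximum of all $r|c(a,u)|$ and $\|y(a,u)\|$. Pass to limits
$$C(a,u)=\lim r\,c(a,u)/\epsilon_r,\qquad Y(a,u)=\lim y(a,u)/\epsilon_r,$$
which are not all zero.

Now use the additivity of increments around a triangle. Its $V_1(x)$-component, multiplied by $r/\epsilon_r$, gives
$$C(a,u)\,u+C(a+u,v)\,v=C(a,u+v)(u+v).$$
So $C(a,u)$ is a constant $C$. Its $V_0(x)$-component, divided by $\epsilon_r$, gives (6.1). This contradicts Lemma 6.3. Since $k$ can be arbitrarily large, we conclude that for each $a$,
$$\Theta(x_a)=\Theta(x)\quad\text{with probability tending to one as }r\to0 .$$

The tangent space of $\mathcal N$ is spanned by the $G$-directions, $e_1\otimes T^0$ and $e_2\otimes T^0$. Move $x$ successively by small random amounts in these three families. The end point has absolutely continuous law given $x$, and with positive probability $\Theta$ is unchanged. So $\Theta$ equals some $\Theta_0$ on a set of positive measure in the chart.

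By ergodicity, $\Theta$ a.e. takes values in the countable monodromy orbit of $\Theta_0$. Lemma 6.1 completes the proof. ∎

### 6.2. Rank one

Let $Z$ be the real Rel space of $\mathcal N$. It acts on a conull set, preserving $m$ and commuting with $U$, and it acts on $J/S$ by parallel transport.

Let $\bar\mu$ be the uniform measure on $\Theta$. By Lemma 5.1(ii), the stabilizer of $\bar\mu$ in $Z\times\mathfrak B$ projects onto $Z$, and its intersection with $\mathfrak B$ is discrete. So there is a real relative class $\delta$ with
$$\Theta(\mathrm{Rel}_zx)=\Theta(x)+z(\delta)\,\mathrm{Im}\,\omega\qquad(z\in Z).$$
Thus $\Theta-\zeta_\delta$ is locally invariant under $G$ and $Z$. In rank one, $G$ and the conjugates of $Z$ span the tangent space. Hence $\Theta-\zeta_\delta$ is a.e. constant on the universal cover of $\mathcal N$.

### 6.3. Proof of Theorem 1.2

In every rank, $\Theta$ is now a finite union of branches $\tilde\theta=\theta_0+\zeta_\delta$ with $\theta_0\in V$ constant. We have $\delta=0$ in higher rank, and we take $\delta=0$ if $V$ has no tautological summand. Fix a branch, and a finite-index subgroup $\Pi\subset\pi_1(\mathcal N)$ preserving it modulo $V_{\mathbb Z}$. For $\gamma\in\Pi$ put
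$$n_\gamma=\tilde\theta(\gamma x)-\gamma\tilde\theta(x)\in V_{\mathbb Z},\qquad\ell_\gamma(\delta)=\zeta_\delta(\gamma x)-\gamma\zeta_\delta(x).$$
These are cocycles, and
$$n_\gamma=\ell_\gamma(\delta)+\theta_0-\gamma\theta_0.\tag{6.2}$$

In rank one $V_1$ is flat. Up to sign, $\ell_\gamma(\delta)$ is the projection to $V_1$ of the Poincaré dual of the absolute class $\delta-\gamma\delta$.

The map $\delta\mapsto[\ell(\delta)]\in H^1(\Pi,V_1)$ has kernel exactly the annihilator of $Z$. Indeed, if $\delta$ annihilates $Z$, then $\zeta_\delta$ is constant. Conversely, if the class vanishes, then $\zeta_\delta$ minus a constant descends to a $G$-equivariant section of $V_1$. Such a section is zero by Lemma 2.2 and rotation invariance, so $\delta$ annihilates $Z$.

If $\mathcal N$ is not arithmetic, some Galois conjugate of $V_1$ is a different flat direct summand of $V$ [Wr]. The rational class $[n]=[\ell(\delta)]$ then lies in two independent summands of $H^1(\Pi,V)$, so it vanishes. We may take $\delta=0$.

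If $\mathcal N$ is arithmetic, then $Z$, $V_1$ and $\ell$ are defined over $\mathbb Q$. Since $[n]$ is rational, we may take $\delta$ rational.

In every case, (6.2) is now a rational linear system for $\theta_0$. There are no nonzero $\Pi$-fixed vectors, since the Forni subspace is trivial. So the solution is unique, and hence rational. By ergodicity the branches form a connected cover. Thus $\mu_1$ is algebraic.

Conversely, an algebraic lift is $G$-invariant. The Fourier coefficients along $S$ of a $U$-invariant $L^2$ function form a $U$-invariant $L^2$ function on the covering space of characters of $S$. By (d) and Lemma 6.1, it is supported on finite monodromy orbits. Only the trivial character has a finite orbit, so the lift is $U$-ergodic. ∎

## 7. The eigenform loci

### 7.1. Proof of Theorem 1.1

In genus two the second exponent of every ergodic $G$-invariant measure is positive [Ba], so the Forni subspace is trivial. Type (7) is therefore covered by Theorem 1.2. So is type (5), after applying $\mathrm{Rel}_{-T}$.

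For type (4), collapse the horizontal saddle connection. This identifies $J$, equivariantly for $U$, with the Jacobian bundle over the threefold framed cover of a closed orbit in $\mathcal H(2)$. By Theorem 1.2, $\mu$ projects to a measure $\mu_1+c\,\mathrm{Im}\,\omega$ over that orbit.

The threefold cover $\widehat G$ of $G$ acts on the framed cover, and it contains the deck group [BSW, §3]. So the full lift of $\mu_1$ is $\widehat G$-ergodic, and $U$-ergodic by the Mautner phenomenon. It is therefore the only $U$-invariant probability measure above $\mu_1$.

If $D$ is not a square, $V_1$ and $V_2$ are Galois conjugate. A flat rational subbundle contains $V_1$ or is orthogonal to it, so it is $V$ or $0$. Also $\delta=0$. This proves the last assertion of the theorem.

For the remaining types, we identify the flow, up to a finite cover, with a unipotent flow on a homogeneous space. Ratner's theorem [Ra] then applies.

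*Types (1) and (2).* Twisting the $k$ horizontal cylinders gives a torus $\mathbb R^k/\mathbb Z^k$ on which $U$ acts linearly. Let $N_i$ be the logarithms of the Dehn twists on $H^1$; they satisfy $N_iN_j=0$. The pullback of $J$ is the nilmanifold $(\mathbb R^k\ltimes\mathbb R^4)/(\mathbb Z^k\ltimes\mathbb Z^4)$, where $t\in\mathbb R^k$ acts by $I+\sum t_iN_i$.

*Type (3).* Here $H^1$ is the sum of the cohomologies of the two isogenous tori. The bundle is $(G\ltimes(\mathbb R^2)^2)/(\Gamma\ltimes\mathbb Z^4)$ for a lattice $\Gamma$.

*Type (6).* Shortening the slits identifies $H^1$, equivariantly for $U$, with a local system on the closed orbit $\widetilde G/\widetilde\Gamma$ of tori with two marked points. Here $\widetilde G$ is the universal cover of $G$. Since $D$ is a square, $V_1$ and $V_2$ are rational.

The two horizontal saddle connections form a nonseparating curve with zero holonomy, whose dual is a flat vector in $V_2$. So, on a finite cover, the monodromy on the torus of $V_2$ is $(a,b)\mapsto(a,b+n(\gamma)a)$ for a homomorphism $n:\widetilde\Gamma\to\mathbb Z$. The coordinate $a$ is $U$-invariant, hence constant. Its level set is the quotient of $(\widetilde G\ltimes\mathbb R^2)\times\mathbb R$ by the discrete subgroup
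$$\{((\gamma,k),\,n(\gamma)a+l):\gamma\in\widetilde\Gamma,\ k\in\mathbb Z^2,\ l\in\mathbb Z\}.\qquad∎$$

### 7.2. Proof of Theorem 1.3

Let $c(s,M)$ be the logarithm of the norm of $u_s$ on the line $E_2(M)$. Reflection in the vertical axis preserves $\mathcal E_D(1,1)$, its flat measure and the Hodge norm. It commutes with $g_t$ and reverses $u_s$. Since $c(-s,u_sM)=-c(s,M)$, the law of $c(s,\cdot)$ is symmetric.

For each $R$, the Cesàro means of $m(|c(s,\cdot)|\le R)$ tend to $0$. Otherwise, averaging unit vectors along $U$ would give a nonzero finite invariant measure on $E_2\smallsetminus\{0\}$, contradicting Lemma 2.2.

The infimum over $R$ of the upper density of $\{s>0:c(s,M)<-R\}$ is a $U$-invariant function of $M$. By Fatou's lemma it is at least $1/2$ a.e. The same holds for $\{s>0:c(s,M)>R\}$.

Fix a typical $M$. If the orbit of $w\in E_2(M)$ is generic for a measure, the first density bound shows that this measure gives mass at least $1/2$ to the zero section. If the measure is ergodic, it is carried by the zero section, so $u_sw\to0$ in density.

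The vectors $w$ with this last property form a subgroup of the line. If it has positive measure, it is the whole line. In that case, for $w$ uniform in the unit segment, the Cesàro means of $\mathbb P(u_sw\in N_\rho)$ tend to $1$ for every $\rho$.

Let $K$ be a compact set of flat measure at least $0.9$. The times at which $u_sM\in K$ and $c(s,M)>0$ have upper density at least $0.4$. At these times, $u_sw$ is uniform on a segment of length at least $1$ in a torus whose injectivity radius is bounded below. Such a segment has only a proportion $O(\rho)$ of its length in $N_\rho$. For small $\rho$ this is a contradiction. ∎
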